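\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}

\title[The Hilbert Property of the Fermat quartic]
{On the Hilbert Property and the rational curves of the Fermat quartic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. We give a short proof of the theorem of Corvaja and
Zannier that the surface $x^4+y^4=z^4+w^4$, which is not unirational, has the
Hilbert Property over $\Q$. Given finitely many covers of the surface, we find
rational curves over $\Q$ which lift to none of them, and we apply Hilbert's
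Irreducibility Theorem on these curves. No other arithmetical result is used.
In particular, the theorems of Faltings and Mordell--Weil on which the earlier
proofs rest are not needed, and the argument works over every Hilbertian field
of characteristic zero.

\section{Introduction}

The subject of this note is the set of rational points of the smooth quartic
surface
\[
F:\quad x^4+y^4=z^4+w^4
\]
in $\P_3$. Corvaja and Zannier \cite{CZ} showed that this set is not thin, thus
obtaining the first non-unirational variety with the Hilbert Property. Our
purpose is to deduce their theorem directly from Hilbert's theorem for the line.
We first recall the definition, the earlier proofs, and the classical facts that
we shall use.

As in \cite{CZ}, varieties over a field $k$ are integral, and a {\it cover} is a
dominant rational map of finite degree. A map $\varphi$ into $F$ {\it lifts}
through $\pi:Y\to F$ if $\varphi=\pi\circ\psi$ for some map $\psi$ into $Y$ of
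the same kind (algebraic or holomorphic).

\subsection{\tt The Hilbert Property}\label{SS.HP}
See \cite[Ch.~3]{Se} for the basic theory and \cite{FJ} for a recent survey.

\medskip
\noindent{\tt Definition}. A variety $X/k$ has the {\it Hilbert Property} (HP)
if $X(k)\setminus\bigcup_{i}\pi_i(Y_i(k))$ is Zariski-dense in $X$ for every
finite family of covers $\pi_i:Y_i\to X$ over $k$, all of degree $>1$.
\medskip

Hilbert's Irreducibility Theorem is the statement that $\P_1$ has the HP over
$\Q$. A field over which $\P_1$ has the HP is called {\it Hilbertian}.

The proof of the HP for $F$ in \cite[\S3.1]{CZ} works with two elliptic
fibrations, whose fibers have positive rank by a construction of
Swinnerton-Dyer \cite{SwD}. The covers are sorted according to their behaviour
above a general fiber. Those which ramify there are controlled by Faltings'
theorem (or by an estimate of Mumford). The others require the Mordell--Weil
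theorem, a lemma on unions of cosets, and a study of the branch points of one
fibration along the fibers of the other.

Demeio \cite{D1,D2} generalized this method and shortened it. The simplest
version we know is his proof of \cite[Theorem~1.1]{D2}, which dispenses with the
last step and which underlies the work of Gvirtz-Chen and Mezzedimi
\cite{GM1,GM2} on Enriques and K3 surfaces. It retains the two kinds of covers,
Faltings' theorem, the weak Mordell--Weil theorem and the lemma on cosets. It
also takes as input the density of the rational points and the positivity of the
rank of the fibers through them.

\subsection{\tt Ramification and other classical facts}\label{SS.facts}
Besides Hilbert's theorem and standard facts on curves and fibrations, we use
the following three statements, all over $\C$.

\begin{itemize}
\item[(A)] {\it A finite morphism of degree $>1$ from a normal irreducible
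surface to $F$ is ramified along a curve.} Indeed, $F(\C)$ is simply connected
by Lefschetz's theorem, and the ramification locus has pure codimension $1$ by
the purity theorem \cite[X.3.1]{SGA}.
\item[(B)] {\it A birational self-map of $F$ is an automorphism.} This holds for
every minimal non-ruled surface \cite[Theorem~V.19]{Be}, and the canonical
bundle of $F$ is trivial.
\item[(C)] {\it A holomorphic map from $\C$ to a compact Riemann surface of
genus $\ge2$ is constant.} This is Liouville's theorem, since the universal
covering is a disc.
\end{itemize}

\subsection{\tt The results}
We shall prove \cite[Theorem~1.4]{CZ} in full:

\begin{thm}\label{T.HP}
The surface $F$ is not unirational over $\C$, and it has the Hilbert Property
over $\Q$.
\end{thm}

It will follow from a statement in which rational points do not appear.

\begin{thm}\label{T.curves}
Let $\pi_i:Y_i\to F$, $i=1,\ldots,r$, be finite morphisms of degree $>1$, where
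the $Y_i$ are normal irreducible complex surfaces. Then there are infinitely
many embeddings $\P_1\to F$, defined over $\Q$ and with distinct images, which
lift to none of the $Y_i$.
\end{thm}

The curves will be the multiples $nP$ of a section $P$ of an elliptic fibration,
moved by an automorphism of $F$. The proof rests on one observation: {\it under
magnification, the sections $nP$ converge to a fiber} (Lemma \ref{L.limit}). We
use it twice. First, it shows that $nP$ cannot lift, for large $n$, to a cover
which ramifies above the general fiber. Second, it yields an automorphism which
makes {\it all} the given covers ramify above the general fiber. The second kind
of cover, which takes up most of the earlier proofs, therefore never occurs.

Some of these ideas have appeared elsewhere. The fibration is the one of
\cite{SwD} and \cite{CZ}, and the use of covers ramified above its fibers comes
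from \cite{CZ}. The magnification of sections is the method of Xie and Yuan
\cite[Theorem~3.1]{XY} for the geometric Bombieri--Lang conjecture. In our case
it needs only a few lines, which we give. Its first application, Lemma
\ref{L.lift}, is an easy case of the Mordell conjecture over function fields
\cite{Ma,Gr}. Choosing a fibration transverse to all the branch curves is a
device of Demeio for cubic surfaces \cite[\S3]{D2}, where a general pencil of
plane sections does the job. On $F$ the elliptic pencils do not move in
continuous families, and automorphisms take the place of that choice. Finally,
Gvirtz-Chen and Huang \cite{GH} use rational curves, together with the weak
Hilbert Property of abelian varieties, to study the HP for Kummer varieties.

\section{Proof of the theorems}

Until \S\ref{SS.end} we work over $\C$, and curves on $F$ are irreducible.

\subsection{An elliptic fibration with a section}\label{SS.fib}
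Euler's substitution $x=a+b$, $z=a-b$, $w=c+d$, $y=c-d$ turns the equation of
$F$ into
\[
ab(a^2+b^2)=cd(c^2+d^2).
\]
Let $\Sigma$ be the group of order four generated by the symmetries
$a\leftrightarrow b$ and $c\leftrightarrow d$. The formulas
\[
\lambda=\frac ca=\frac{b(a^2+b^2)}{d(c^2+d^2)}
\]
define a morphism $\lambda:F\to\P_1$, all of whose fibers are plane cubics. We
call a curve on $F$ {\it vertical} if $\lambda$ is constant on it, and
{\it horizontal} otherwise. The fiber over $t\in\C$ lies in the plane $c=ta$,
and in the coordinates $(a:b:d)$ it is
\[
E_t:\quad a^2(b-t^3d)=td^3-b^3 .
\]
It is smooth when $t^9\neq t$. The points $O(t)=(1:0:0)$ and $P(t)=(1:t:1)$
define sections $O,P:\P_1\to F$ over $\Q$. We take the flex $O(t)$ as origin.
Negation is then $a\mapsto-a$, so the points of order $2$ are those with $a=0$.

The tangent to $E_t$ at $P(t)$ meets the line $a=0$ at
$(0:t(t^2+3):3t^2+1)$. On a smooth fiber, $P(t)$ has order $4$ exactly when this
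point lies on $E_t$, that is, when
\[
t^3(t^2+3)^3-t(3t^2+1)^3=t(t^4-1)(t^4-18t^2+1)
\]
vanishes. We fix a small disc $\Delta$ centered at the root $2+\sqrt5$, over
which the fibers are smooth. Then $P(t)$ has order $4$ at the center and at no
other point of $\Delta$, so
\begin{equation}\label{E.order}
\text{\it the order of $P(t)$ is not the same for all $t\in\Delta$.}
\end{equation}

By (B), translation by $P$ extends to an automorphism $\tau$ of $F$, defined
over $\Q$, and $nP=\tau^n\circ O$. Since $\tau$ permutes the components of each
fiber, and there are at most three of these, {\it $\tau^6$ maps every vertical
curve to itself}.

\subsection{The multiples of the section}
We now look at the iterates of $\tau$ above a shrinking neighbourhood of a point
of $\Delta$.

\begin{lem}\label{L.limit}
Let $t_0\in\Delta$ and let $s$ be a holomorphic section of $\lambda$ near $t_0$.
There are positive numbers $\varepsilon_n\to0$ such that every subsequence of
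the maps
\[
g_n(u)=\tau^n\bigl(s(t_0+\varepsilon_nu)\bigr)
\]
has a further subsequence which converges, uniformly on compact subsets of $\C$,
to a surjective holomorphic map $g:\C\to E_{t_0}$.
\end{lem}

\begin{proof}
Uniformize the fibers over $\Delta$. This gives holomorphic periods
$\omega_1,\omega_2$ on $\Delta$ and a holomorphic map $e:\Delta\times\C\to F$
such that $e(t,\cdot)$ induces a group isomorphism
$\C/(\Z\omega_1(t)+\Z\omega_2(t))\to E_t$. Write $P(t)=e(t,\zeta(t))$ on
$\Delta$ and $s(t)=e(t,\eta(t))$ near $t_0$, with $\zeta,\eta$ holomorphic.

Choose {\it real constants} $\beta_1,\beta_2$ such that the holomorphic function
$h=\zeta-\beta_1\omega_1-\beta_2\omega_2$ vanishes at $t_0$. If $h$ were
identically zero, the order of $P(t)$ would be that of $(\beta_1,\beta_2)$ in
$(\R/\Z)^2$ for every $t\in\Delta$, contrary to \eqref{E.order}. So
$h(t_0+v)=\kappa v^m+\cdots$ with $\kappa\neq0$ and $m\ge1$. Put
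$\varepsilon_n=n^{-1/m}$. With $t=t_0+\varepsilon_nu$, and with braces denoting
fractional parts, we have
\[
g_n(u)=e\bigl(t,\ nh(t)+\eta(t)+\{n\beta_1\}\omega_1(t)+\{n\beta_2\}\omega_2(t)\bigr).
\]
Here $t\to t_0$ and $nh(t)\to\kappa u^m$, uniformly for bounded $u$. Along a
subsequence on which both fractional parts converge, $g_n$ therefore tends to
$g(u)=e(t_0,\kappa u^m+\kappa')$ for a constant $\kappa'$. This map is onto
$E_{t_0}$.
\end{proof}

In particular {\it the sections $nP$ are pairwise distinct}. For if $NP=O$ with
$N>0$, then for $s=O$ the maps $g_{Nn}$ would tend to a constant.

\begin{lem}\label{L.lift}
Let $\pi:Y\to F$ be a finite morphism from a normal irreducible surface,
ramified along an irreducible curve $R$ such that $\pi(R)$ is horizontal. Then
$nP$ lifts to $Y$ for only finitely many $n\geq1$.
\end{lem}

\begin{proof}
The surface $Y$ has finitely many singular points. By generic smoothness we may
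choose $t_0\in\Delta$ such that, along $Y_0=\pi^{-1}(E_{t_0})$, the surface $Y$
is smooth and $\lambda\circ\pi$ is a submersion. Let $Y\to C\to\P_1$ be the
Stein factorization of $\lambda\circ\pi$. Then $R$ maps onto the irreducible
curve $C$, so it meets every component of the smooth curve $Y_0$. At a point of
$R\cap Y_0$ the differential of $\pi$ kills a nonzero vector. This vector is
killed by the differential of $\lambda\circ\pi$ too, so it is tangent to $Y_0$.
Thus every component of $Y_0$ is a ramified cover of $E_{t_0}$, and has genus
$\ge2$.

Suppose that $nP$ lifts for infinitely many $n$, and apply Lemma \ref{L.limit}
with $s=O$. We obtain a subsequence $g_n\to g$ with $g_n=\pi\circ\ell_n$ for
holomorphic maps $\ell_n$ into $Y$. On a small disc about any given point of
$\C$, the $g_n$ with $n$ large take values in one compact subset $K$ of an
affine open set $V\subset F$. The $\ell_n$ then take values in the compact
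subset $\pi^{-1}(K)$ of the affine variety $\pi^{-1}(V)$. By Montel's theorem, a
subsequence of the $\ell_n$ converges to a holomorphic map $\ell:\C\to Y$ with
$\pi\circ\ell=g$. This is a non-constant map into $Y_0$, which contradicts (C).
\end{proof}

\subsection{Horizontal curves and the proof of Theorem \ref{T.curves}}
It remains to arrange that Lemma \ref{L.lift} applies to all the covers at once.

\begin{lem}\label{L.move}
For any curves $B_1,\ldots,B_r$ on $F$ there is an automorphism $\gamma$ of $F$,
defined over $\Q$, such that all the $\gamma(B_i)$ are horizontal.
\end{lem}

\begin{proof}
For a single curve $B$ an element of $\Sigma$ suffices. Indeed, the lines
$a=b=0$ and $c=d=0$ do not lie on $F$, so after applying an element of $\Sigma$
we may assume that neither $a$ nor $c$ vanishes identically on $B$. The ratios
$c/a$, $d/a$, $c/b$ then determine a general point of $B$. Hence one of them is
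non-constant on $B$, and each of them is $\lambda\circ\rho$ for some
$\rho\in\Sigma$.

In general, choose $\gamma$ so that as many of the $\gamma(B_i)$ as possible are
horizontal, and rename these images $B_i$. Suppose that $B_1$ is vertical. Take
$\rho\in\Sigma$ with $\rho(B_1)$ horizontal; thus $\rho\ne1$ and $\rho^2=1$. Put
$\gamma_n=\rho\,\tau^{6n}\rho$.

If $\rho(B_i)$ is vertical, then $\tau^6$ preserves it, so $\gamma_n(B_i)=B_i$.

If $\rho(B_i)$ is horizontal, then $\gamma_n(B_i)$ is horizontal for all large
$n$. To see this, take a holomorphic section $s$ of $\lambda$ with values in
$\rho(B_i)$, near a general point $t_0\in\Delta$. If $\gamma_n(B_i)$ were
vertical for infinitely many $n$, the corresponding maps
$\lambda\circ\rho\circ g_{6n}$ would be constant. By Lemma \ref{L.limit},
$\lambda\circ\rho$ would then be constant on $E_{t_0}$. But there it is one of
$t_0a/b$, $d/a$, $d/b$, and $E_{t_0}$ is not a line.

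So, for large $n$, the automorphism $\gamma_n$ keeps every horizontal $B_i$
horizontal and makes $B_1$ horizontal as well. This contradicts the choice of
$\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.curves}]
By (A), each $\pi_i$ is ramified along an irreducible curve $R_i$. Let $\gamma$
be given by Lemma \ref{L.move} for the curves $\pi_i(R_i)$. By Lemma
\ref{L.lift}, for large $n$ the section $nP$ lifts through none of the maps
$\gamma\circ\pi_i$. The embeddings $\gamma^{-1}\circ(nP)$, for $n$ large, are
then as required.
\end{proof}

\subsection{Rational points and the proof of Theorem \ref{T.HP}}\label{SS.end}
The surface $F$ carries a nonzero holomorphic $2$-form and $\P_2$ does not, so
$F$ is not unirational.

For the HP, let $\pi_i:Y_i\to F$ be finitely many covers over $\Q$ of degree
$>1$. We replace $Y_i$ by the normalization of $F$ in $\Q(Y_i)$, which changes
$\pi_i(Y_i(\Q))$ only within a proper closed subset of $F$. We then discard the
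$Y_i$ which are not geometrically irreducible: being normal, they have no
rational points. Now Theorem \ref{T.curves} applies. Let $\varphi:\P_1\to F$ be
one of the embeddings it provides.

The fiber products $W_i=\P_1\times_FY_i$ are finite over $\P_1$. Each
one-dimensional reduced component of $W_i$ over $\Q$ has degree $>1$ over
$\P_1$, because a component of degree $1$ would be isomorphic to $\P_1$ and
would give a lift of $\varphi$. By Hilbert's theorem, infinitely many
$t\in\P_1(\Q)$ lie outside the images of all the $W_i(\Q)$. For these $t$, the
rational point $\varphi(t)$ belongs to no $\pi_i(Y_i(\Q))$.

Hence the Zariski closure of $F(\Q)\setminus\bigcup_i\pi_i(Y_i(\Q))$ contains
$\varphi(\P_1)$. As there are infinitely many such curves, the closure is $F$.
\qed

\begin{rem}
(i) The same argument proves that {\it $F$ has the HP over every Hilbertian
field $k$ of characteristic zero}. We need only check that Theorem
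\ref{T.curves} holds for finite, normal, geometrically irreducible covers over
$k$. These descend to a finitely generated subfield $k_0\subset k$, which we
embed in $\C$. A lift over $k$ of one of the resulting curves would be defined
over a finitely generated extension of $k_0$. The embedding extends to that
field, so there would be a lift over $\C$. Thus the conclusion covers fields
such as the maximal abelian extension of $\Q$, over which the theorems of
Faltings and Mordell--Weil fail.

(ii) The density of $F(\Q)$ was not assumed; it comes out of the proof. The only
specializations that matter are those chosen by Hilbert's theorem, and we never
need to know that a particular fiber $E_t$ has positive rank over $\Q$.
\end{rem}

\end{document}
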